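\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\str}{\mathrm{str}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Kappa classes on the moduli space of stable curves]{Vanishing criteria for kappa classes on the moduli space of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relations among the kappa classes in the cohomology of $\oM_{g,n}$, $n\geq 1$, are determined by those on the one-pointed spaces of genus at most $g$. For $g\leq 6$ this computes the kappa ring in Chow for all $n$. We also find all $(g,n)$ for which a polynomial in the kappa classes is determined by its integrals over the boundary strata.
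\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide when a polynomial in $\kappa_1,\kappa_2,\dots$ vanishes on $\oM_{g,n}$. We call such polynomials \emph{kappa classes}. On the space of curves of compact type the problem was solved for $n\geq1$ by Pandharipande~\cite{Pan}: the kappa ring is that of $\oM_{0,2g+n}$, and it is detected by the $\lambda_g$-integrals over the boundary strata. The stable case was taken up by Eftekhary and Setayesh~\cite{ES1,ES2}. They studied the \emph{strata criterion}, the assertion that a kappa class is zero as soon as its integrals over all boundary strata are zero. They obtained it for $g\leq 2$, and the case $g\geq 3$ remained open.

We settle this question in Theorem~\ref{thm:strata}. The strata criterion fails for every $g\geq 3$ and every $n\geq 0$, already for classes of dimension one. It also fails for $(g,n)=(2,1)$, so this pair has to be excluded from the genus two statement. For $n=1$ a failure is predicted by the work of Kazarian and Norbury~\cite{KN}, who proposed a kappa polynomial for $\lambda_g\lambda_{g-1}$ on $\oM_{g,1}$.

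Theorem~\ref{thm:reduction} gives a replacement that is valid in all genera. Instead of integrating over a vertex of positive genus $h$, one has to push forward to $\oM_{h,1}$. Thus $g$ finite-dimensional rings govern the kappa rings of genus $g$ for all $n\geq1$. Together with~\cite{CL}, this shows that for $g\leq 6$ and all $n$ a kappa class vanishes in the Chow ring if and only if it is orthogonal to all tautological classes. The same statement for the whole tautological ring is false for $g\geq 2$ and large $n$~\cite{PT,Can}. We do not compute the one-pointed rings for $g\geq 7$, and we give no closed formula for the Betti numbers.

The proof of Theorem~\ref{thm:reduction} uses the master relation, conjectured in~\cite{BLS} and proved in~\cite{BSS}. The argument is a cycle-valued version of the way Buryak and Shadrin~\cite{BS} derive the polynomiality of the Dubrovin--Zhang hierarchies from tautological relations. For Theorem~\ref{thm:strata} we linearize the KdV hierarchy at the point that corresponds to the class $\mathbb J$ of~\cite{KN}.

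\section{The reduction to one marked point}

\subsection{Definitions}
We work over $\mathbb C$ with rational coefficients. The symbol $R^*$ denotes either the tautological Chow ring or its image in cohomology, and a statement applies to both unless we specify one of them. All forgetful maps are denoted by $\pi$, and $\kappa_j=\pi_*(\psi_{n+1}^{j+1})$. By convention $\oM_{0,1}$ is a point.

\subsubsection{The generating class}
For $2g-2+n>0$ put
\begin{align}\label{eq:Omega}
\Omega_{g,n}\coloneqq\sum_{N\geq 0}\frac1{N!}\sum_{k_1,\dots,k_N\geq 1}t_{k_1}\cdots t_{k_N}\,\pi_*\big(\psi_{n+1}^{k_1}\cdots\psi_{n+N}^{k_N}\big).
\end{align}
By~\cite{KMZ} and the dilaton equation,
\begin{align}\label{eq:KMZ}
\Omega_{g,n}=\frac{\exp\big(\sum_{j\geq1}s_j\kappa_j\big)}{(1-t_1)^{2g-2+n}},
\qquad\text{where}\quad
\exp\Big(-\sum_{j\geq 1}s_jz^j\Big)=1-\sum_{k\geq 2}\frac{t_kz^{k-1}}{1-t_1}.
\end{align}
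So $\Omega_{g,n}$ has coefficients in $\Lambda\coloneqq\QQ[(1-t_1)^{\pm1},t_2,t_3,\dots]$, and its pull-back under a gluing map is the product of the classes $\Omega$ of the vertices. The string equation gives
\begin{align}\label{eq:push}
\pi_*\Omega_{g,n+1}=\partial\,\Omega_{g,n},\qquad
\partial\coloneqq\frac1{1-t_1}\sum_{k\geq1}t_{k+1}\frac{\partial}{\partial t_k}.
\end{align}

We use the jet variables $v_1\coloneqq(1-t_1)^{-1}$ and $v_{j+1}\coloneqq\partial v_j$, as in~\cite{DZ}. For $j\geq 2$ the difference $v_j-v_1^{j+1}t_j$ depends only on $t_1,\dots,t_{j-1}$. Hence
\[
\Lambda=\QQ[v_1^{\pm1},v_2,v_3,\dots]=\QQ[v_1^{\pm1},s_1,s_2,\dots].
\]
Give $v_j$ \emph{weight} $j$ and \emph{degree} $j-1$. Then $s_j$ has weight $0$ and degree $j$. The codimension $d$ part of $\Omega_{g,n}$ has weight $2g-2+n$ and degree $d$. The dimension of the part of $\Lambda$ of a fixed weight and of degree $d$ is the number of partitions of $d$. Finally, we write
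\[
V_{g,n}\coloneqq\int_{\oM_{g,n}}\Omega_{g,n},\qquad\text{so that}\quad
V_{g,n+1}=\partial V_{g,n},\quad V_{0,n}=v_{n-2},\quad V_{1,1}=\frac{v_2}{24v_1}.
\]

\subsubsection{The dual of the kappa ring}
Let $U_{g,n}\subset\Lambda$ consist of the elements $\ell(\Omega_{g,n})$, where $\ell$ runs over the linear functionals on $R^*(\oM_{g,n})$. By~\eqref{eq:KMZ}, the map $\ell\mapsto\ell(\Omega_{g,n})$ identifies the dual of the kappa ring with $U_{g,n}$. In particular, a family of functionals detects all nonzero kappa classes if and only if its values on $\Omega_{g,n}$ span $U_{g,n}$.

Let $\Lambda_g\subset \Lambda$ be the span of the products
\begin{align}\label{eq:products}
v_{j_1}\cdots v_{j_r}\cdot\partial^{k_1}f_1\cdots\partial^{k_s}f_s,
\qquad f_i\in U_{h_i,1},\quad h_1+\dots+h_s\leq g,
\end{align}
where $r,s,k_i\geq0$ and $j_i,h_i\geq1$. We have $\Lambda_g\subset\Lambda_{g+1}$ and $\Lambda_g\Lambda_{g'}\subset\Lambda_{g+g'}$.

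\subsubsection{The master relation}
For variables $a_1,\dots,a_N$ with sum $A$, define a class on $\oM_{h,1+N}$ by
\[
D_h(a_1,\dots,a_N)\coloneqq\frac{A\,\lambda_h\,\DR_h(-A,a_1,\dots,a_N)}{1-A\psi_1},\qquad (h,N)\neq(0,1).
\]
Here $\DR_h$ is the double ramification cycle. The product $\lambda_h\DR_h$ is a homogeneous polynomial of degree $2h$ in the $a_i$~\cite{Hain,GZ}. For $m\geq 2$ and $N\geq 1$ define a class on $\oM_{g,m+N}$ by
\begin{align}\label{eq:X}
X_{g,m}(a_1,\dots,a_N)\coloneqq\sum \mathrm{gl}_*\bigg(\prod_{j=1}^s\frac1{1+A_j\psi_{m+j}}\otimes\bigotimes_{j=1}^sD_{h_j}\big((a_i)_{i\in I_j}\big)\bigg).
\end{align}
The sum runs over the partitions of $\{1,\dots,N\}$ into nonempty blocks $I_1,\dots,I_s$ and over the genera with $g_0+h_1+\dots+h_s=g$, and $A_j=\sum_{i\in I_j}a_i$. The first factor lives on $\oM_{g_0,m+s}$. The map $\mathrm{gl}$ glues its point $m+j$ to the first point of $\oM_{h_j,1+|I_j|}$. If $h_j=0$ and $I_j=\{i\}$, the factor $D_0(a_i)$ is omitted and the point $m+j$ itself becomes the point $m+i$.

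The \emph{master relation}~\cite[Theorem 2.1]{BSS} states that the components of $X_{g,m}$ of codimension greater than $2g-2+m$ vanish in the Chow ring. (The component of codimension $c$ is the coefficient of $u^{2g-2+m-c}$ in the class $\Xi^m_{g,N}$ of that paper.) The component of codimension $c$ is homogeneous of degree $c$ in the $a_i$. Therefore
\begin{align}\label{eq:master}
X_{g,m}(a_1,\dots,a_N)\ \text{is a polynomial of degree at most}\ 2g-2+m.
\end{align}
For $N=0$ we let $X_{g,m}$ be the class $1$ on $\oM_{g,m}$ when this space is stable, and $0$ otherwise.

\subsection{Statement and proof}

\begin{theorem}\label{thm:reduction}
Let $n\geq1$ and $2g-2+n>0$. Then $U_{g,n}$ is contained in the part of $\Lambda_g$ of weight $2g-2+n$. In cohomology the two spaces are equal.
\end{theorem}

\begin{proof}
\emph{Step 1: substitution of classes.} Let $x\in R^*(\oM_{g',m+N})$ and $w_i\in R^*(\oM_{h_i,1})$. Consider the map
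\[
\oM_{g',m+N}\times\prod_{i=1}^N\oM_{h_i,1}\longrightarrow\oM_{g'+h_1+\dots+h_N,\,m}
\]
that attaches the $i$-th curve at the point $m+i$ if $h_i>0$, and forgets this point if $h_i=0$. Let $x(w_1,\dots,w_N)$ be the push-forward of $x\times w_1\times\dots\times w_N$. Gluing and forgetful maps commute, so gluing of classes corresponds to composition of these multilinear operations. We let $D_0(a_1)$ act as the identity.

Let $W\coloneqq\prod_{h,j\geq0}R^*(\oM_{h,1})\otimes\QQ[t_1,t_2,\dots]_j$, where the subscript $j$ denotes the span of the monomials with $j$ factors. Filter $W$ by the order $h+j$, and write $w^{(h)}$ for the genus $h$ part of $w\in W$. Let $y=(y_0,y_1,\dots)$ be a sequence of elements of $W$ of positive order. For a class-valued polynomial $x=\sum x_{k_1\dots k_N}a_1^{k_1}\cdots a_N^{k_N}$ put
\[
x[y]\coloneqq\sum x_{k_1\dots k_N}(y_{k_1},\dots,y_{k_N}).
\]

\emph{Step 2: a change of variables.} For $k\geq0$ set
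\[
T_k(y)\coloneqq\sum_{h\geq0,\ N\geq1}\frac1{N!}\Big((-A)^kD_h(a_1,\dots,a_N)\Big)[y]\in W.
\]
The term with $(h,N)=(0,1)$ equals $(-1)^ky_k$. If $y$ is changed in order $p$, all other terms change only in order at least $p+1$. Hence the system
\[
T_0(y)=0,\qquad T_k(y)=t_k\quad(k\geq1)
\]
has a unique solution, where $t_k\in W$ is placed in genus $0$. From now on $y$ is this solution.

The integral of $D_0(a_1,\dots,a_N)$ is $A^{N-1}$, and every monomial of $A^{N-1}$ omits one of the variables. So the genus $0$ part of $T_0(y)$ is $y_0^{(0)}$ times an invertible series. It follows that $y_0^{(0)}=0$.

Now let $m\geq2$. Expanding~\eqref{eq:X} and summing over the blocks independently, we get
\[
\sum_{g',N}\frac1{N!}X_{g',m}(a_1,\dots,a_N)[y]
=\sum_{g_0,s}\frac1{s!}\sum_{k_1,\dots,k_s\geq 0}\big(\psi_{m+1}^{k_1}\cdots\psi_{m+s}^{k_s}\big)\big(T_{k_1}(y),\dots,T_{k_s}(y)\big).
\]
By the choice of $y$ and by~\eqref{eq:Omega}, the part of the right-hand side on a stable space $\oM_{g,m}$ is $\Omega_{g,m}$. Thus, by~\eqref{eq:master}, the class $\Omega_{g,m}$ is a sum of terms
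\begin{align}\label{eq:terms}
x\big(y_{k_1}^{(h_1)},\dots,y_{k_N}^{(h_N)}\big),\qquad
g'+\sum h_i=g,\quad \sum k_i\leq 2g'-2+m,
\end{align}
where $x\in R^*(\oM_{g',m+N})$ does not depend on $t$ and $(h_i,k_i)\neq(0,0)$ for all $i$. The sum is finite.

\emph{Step 3: the inclusion.} We claim that $y_k^{(h)}\in R^*(\oM_{h,1})\otimes\Lambda_h$ for all $h$ and $k$. We use induction on $(h,k)$ in the lexicographic order. The case $(0,0)$ is done.

For any other pair, apply~\eqref{eq:terms} with $g=h$ and $m=k+2$. Suppose that a term has an argument with $(h_i,k_i)\geq(h,k)$. Then $h_i=h$ and $g'=0$. This forces $k_i=k$, and then $N=1$. Since $X_{0,m}(a_1)=(1+a_1\psi_{m+1})^{-1}$, this term is $\big((-\psi_{m+1})^k\big)\big(y_k^{(h)}\big)$. All other terms have coefficients in $\Lambda_h$ by induction.

Push the identity forward to $\oM_{h,1}$. The class $\psi_{m+1}^k$ has integral $1$ on $\oM_{0,k+3}$, so the exceptional term becomes $(-1)^ky_k^{(h)}$. The class $\Omega_{h,k+2}$ becomes $\partial^{k+1}\Omega_{h,1}$ if $h\geq1$, and $v_k$ if $h=0$. In both cases its coefficients lie in $\Lambda_h$. This proves the claim.

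The claim and~\eqref{eq:terms} give $U_{g,n}\subset\Lambda_g$ for $n\geq2$. For $n=1$ this holds by definition.

\emph{Step 4: the converse.} Take a product~\eqref{eq:products} of weight $2g-2+n$. Assign to each factor $v_j$ a vertex of genus $0$ and valence $j+2$. Assign to each factor $\partial^{k_i}f_i$ a vertex of genus $h_i$ and valence $k_i+1$. The valences are positive, and their sum is
\[
2(r+s-1)+2\Big(g-\sum h_i\Big)+n.
\]
We can therefore join the vertices by a tree, add $g-\sum h_i$ further edges, and keep $n$ legs. The result is a stable graph of type $(g,n)$.

Write $f_i=\ell_i(\Omega_{h_i,1})$. In cohomology, $\ell_i$ is the pairing with a class $\alpha_i$, by Poincar\'e duality. Pull $\alpha_i$ back to the corresponding vertex. By~\eqref{eq:push}, the integral of $\Omega_{g,n}\prod_i\pi^*\alpha_i$ over the stratum is the given product. So this product lies in $U_{g,n}$.
\end{proof}

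\subsection{Consequences}
Step 4 gives the theorem the following geometric form.

\begin{corollary}
Let $n\geq1$. A kappa class $P$ vanishes in $H^*(\oM_{g,n})$ if and only if, for every stable graph and every choice of a half-edge or leg at each vertex, the pull-back of $P$ to the stratum has zero push-forward under
\[
\prod_v\oM_{g(v),n(v)}\longrightarrow\prod_v\oM_{g(v),1}.
\]
\end{corollary}

\begin{corollary}
Let $g\leq6$ and $2g-2+n>0$. A kappa class vanishes in the Chow ring of $\oM_{g,n}$ if and only if its intersection numbers with all tautological classes vanish. For any $g$, this equivalence holds for all $n\geq1$ provided it holds on $\oM_{h,1}$ for $1\leq h\leq g$.
\end{corollary}

\begin{proof}
Under the hypothesis of the second statement, the classes $\alpha_i$ of Step 4 exist in the Chow setting and can be chosen tautological. Then $U_{g,n}$ is spanned by pairings of $\Omega_{g,n}$ with tautological classes, which is the assertion.

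By~\cite{CL}, the Chow and cohomology rings of $\oM_{h,m}$ are isomorphic and tautological for $h=2$, $m\leq 9$, and for $3\leq h\leq7$, $2h+m\leq14$. The same is classical for $\oM_{1,1}$. The intersection pairing is therefore perfect in these cases. They cover the hypothesis for $g\leq6$, and also the case $n=0$.
\end{proof}

\section{The strata criterion}

\subsection{Definitions}

\subsubsection{Strata functions}
The integral of $\Omega_{g,n}$ over the stratum of a stable graph is $\prod_vV_{g(v),n(v)}$. We call these products \emph{strata functions}, and we allow the graph without edges. The strata criterion holds on $\oM_{g,n}$ if and only if they span $U_{g,n}$.

Let $\Lambda_g^{\str}$ be the span of the products of the $V_{h,m}$, $m\geq1$, of total genus at most $g$. It is closed under $\partial$ and under multiplication by the $v_j$. By the construction in Step 4 above, its part of weight $2g-2+n$ is spanned by strata functions of $\oM_{g,n}$.

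\subsubsection{The KdV hierarchy}
Let $F_h(t_0,t_1,\dots)$ be the generating series of the $\psi$-integrals in genus $h$, and put $x=t_0$. Then $V_{h,m}=\partial_x^mF_h|_{x=0}$. For a series $\varphi(z)=\sum\varphi_kz^k/k!$ write $\partial_\varphi\coloneqq\sum\varphi_k\,\partial/\partial t_k$. When $\partial_\varphi$ is applied to a derivative of $F_h$ at $x=0$, only finitely many terms are nonzero. We set
\[
q(z)\coloneqq-z+\sum_{k\geq0}t_k\frac{z^k}{k!},\qquad Iq\coloneqq\int_0^zq(z')\,dz'.
\]
The function $v=\partial_x^2F_0$ solves $q(v)=0$, and $v_j=\partial_x^jv|_{x=0}$.

We need the Witten--Kontsevich theorem~\cite{Wit,Kon} in two forms. First, for $w=\sum_h\varepsilon^{2h}\partial_x^2F_h$ we have
\begin{align}\label{eq:KdV}
\sum_h\varepsilon^{2h}\frac{\partial^2F_h}{\partial x\,\partial t_k}=P_{k+1}[w],\qquad
(2k+1)\partial_xP_{k+1}=\Big(w_x+2w\partial_x+\frac{\varepsilon^2}4\partial_x^3\Big)P_k.
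\end{align}
Here $P_0=1$, and the differential polynomials $P_k$, $k\geq1$, have no constant term. They satisfy $P_k=w^k/k!+O(\varepsilon^2)$ and $\partial P_{k+1}/\partial w=P_k$. Second, the first three Virasoro constraints~\cite{DVV} give, for $g\geq2$,
\begin{align}\label{eq:Vir}
\begin{gathered}
\partial_{q'}F_g=0,\qquad \partial_{zq'+q/2}F_g=0,\\
\partial_{z^2q'+zq-Iq/4}F_g\big|_{x=0}=-\frac18\Big(V_{g-1,2}+\sum_{0<h<g}V_{h,1}V_{g-h,1}\Big).
\end{gathered}
\end{align}
The first of these is the string equation, and it holds for $g=1$ as well.

For $g\geq2$ let $\Psi_g\coloneqq\int_{\oM_{g,1}}\psi_1\Omega_{g,1}=\partial V_{g,0}/\partial t_1$. Since $[\partial/\partial t_1,\partial]=v_1\partial$ and $P_2=w^2/2+\varepsilon^2w_{xx}/12$, we have
\begin{align}\label{eq:Psi}
\partial\Psi_g=-v_1V_{g,1}+\frac12\sum_{0<h<g}V_{h,2}V_{g-h,2}+\frac1{12}V_{g-1,4}.
\end{align}

\subsubsection{The point $J$}
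Let $J$ be the point where $q(z)=-\log(1+z)$. If we let $x$ vary, then $v=e^x-1$. So $v_j(J)=1$ for all $j$. For $f\in\Lambda$ define the polynomial
\[
Lf\coloneqq\sum_{j\geq1}a^j\frac{\partial f}{\partial v_j}(J)\in\QQ[a].
\]
A variation $\varphi$ of $q$ changes $v$ by $\varphi(v)v_x$. Hence
\begin{align}\label{eq:phi}
Lf=(\partial_\varphi f)(J)\qquad\text{for}\quad\varphi=(1+z)^{a-1}-(1+z)^{-1}.
\end{align}
If the weight of $f$ minus its degree equals $r$, then $f$ is homogeneous of total exponent $r$ in the $v_j$. Substituting the jets of $e^x+\eta e^{ax}$ and expanding in $\eta$, we find
\begin{align}\label{eq:Ld}
(\partial f)(J)=r\,f(J),\qquad L(\partial f)=(a+r-1)Lf.
\end{align}
For $V_{h,m}$ we have $r=1-h$.

\subsection{The linearization at $J$}
Define polynomials $G_h(m)$, of degree $h$, and $c_h(a)$, $h\geq1$, by
\[
\sum_{h\geq0}G_h(m)z^{2h}=\Big(\frac{\sinh(z/2)}{z/2}\Big)^{2m},\qquad
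c_h(a)\coloneqq2^{-h}\,a\,G_h(a-h)\prod_{j=1}^{h-1}(a-j)^2.
\]
Differentiating $(2\sinh(z/2))^{2m}$ twice gives
\begin{align}\label{eq:rec}
(2m+2h)(2m+2h-1)G_h(m)=2m(2m-1)G_h(m-1)+m^2G_{h-1}(m).
\end{align}
The vanishing in the next lemma goes back to~\cite{KN}. We also need the first derivatives.

\begin{lemma}\label{lem:lin}
Let $h,m\geq1$. Then $LV_{h,m}=(a-h)^{m-1}c_h(a)$, and $V_{h,m}(J)=0$ unless $(h,m)=(1,1)$. For $h\geq2$ we have $\big(\partial_{(1+z)^{a-1}}F_h\big)(J)=c_h(a)/(a-h)$.
\end{lemma}

\begin{proof}
For every integer $a\geq1$,
\[
P_a[e^x]=\sum_{h+m=a,\ m\geq1}\Big(\frac{\varepsilon^2}2\Big)^h\frac{a!}{m!^2}\,G_h(m)\,e^{mx}.
\]
Indeed, this holds for $a=1$, both sides are polynomials in $e^x$ without constant term, and the recursion in~\eqref{eq:KdV} reduces to~\eqref{eq:rec}. So for $h\geq1$ the coefficient of $\varepsilon^{2h}$ in $(a-1)!\,P_a[e^x]$ at $x=0$ is $c_h(a)$. This includes the case $h\geq a$, where both are zero.

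Put $b_h\coloneqq V_{h,2}(J)$. By~\eqref{eq:Ld}, along the $x$-line through $J$ we have
\[
1+w=e^x+\sum_{h\geq1}\varepsilon^{2h}b_he^{(1-h)x}.
\]
Taylor's formula and~\eqref{eq:KdV} give
\[
(a-1)!\,P_a[1+w]=\frac1a+\sum_h\varepsilon^{2h}\,\partial_{(1+z)^{a-1}}\partial_xF_h.
\]
Suppose that $b_j=0$ for $1\leq j<h$. The coefficient of $\varepsilon^{2h}$ at $x=0$ then reads
\[
\big(\partial_{(1+z)^{a-1}}\partial_xF_h\big)(J)=c_h(a)+b_h.
\]
Both sides are polynomials in $a$, so we may put $a=0$. At $J$ we have $(1+z)^{-1}=-q'$, so the left-hand side vanishes by the string equation. As $c_h(0)=0$, we get $b_h=0$.

By induction all $b_h$ vanish, and $LV_{h,1}=c_h(a)$ by~\eqref{eq:phi}. The remaining assertions follow from~\eqref{eq:Ld}, \eqref{eq:phi} and the string equation.
\end{proof}

\subsection{Statement and proof}

\begin{theorem}\label{thm:strata}
The strata criterion holds on $\oM_{g,n}$, in Chow or in cohomology, if and only if $g\leq1$, or $g=2$ and $n\neq1$. In all other cases there is a numerically nonzero kappa class of dimension one that has degree zero on every boundary divisor.
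\end{theorem}

\begin{proof}
\emph{Step 1: genus at most two.} The space $U_{1,1}$ is spanned by $v_1$ and $V_{1,1}$. So $\Lambda_g=\Lambda_g^{\str}$ for $g\leq1$, and Theorem~\ref{thm:reduction} proves the criterion in these cases.

On $\oM_{2,0}$ and $\oM_{2,1}$ the top graded piece of $R^*$ is one-dimensional, so the criterion holds in top degree. The part of $\Lambda$ of weight $2$ and degree at most $2$ has the basis $v_1^2$, $v_2$, $V_{1,2}$, $V_{1,1}^2$. This settles $(2,0)$.

The part of weight $3$ and degree at most $2$ has the basis $v_1^3$, $v_1v_2$, $v_3$, $v_2V_{1,1}$. In degree $3$ the strata functions of $\oM_{2,1}$ are $V_{1,3}$ and $V_{1,1}V_{1,2}$. They are independent, and both vanish at $J$. On the other hand,
\[
\frac{c_2(a)}{a-2}=\frac{a(a-1)^2(5a-11)}{5760}.
\]
By Lemma~\ref{lem:lin}, $\Psi_2(J)$ is the difference of the values of this polynomial at $2$ and at $1$, that is, $-1/2880$. So $\Psi_2$ is not a combination of strata functions, and the criterion fails for $(2,1)$. Since $3$ has three partitions, we also obtain $U_{2,1}\subset\Lambda_2^{\str}+\QQ\Psi_2$.

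By~\eqref{eq:Psi} we have $\partial\Psi_2\in\Lambda_2^{\str}$. We also have $v_1\Psi_2\in\Lambda_2^{\str}$, because the part of weight $4$ and degree $3$ has the basis $v_4$, $v_3V_{1,1}$, $v_2V_{1,1}^2$. The identity $v_{j+1}\Psi_2=\partial(v_j\Psi_2)-v_j\partial\Psi_2$ then gives $v_j\Psi_2\in\Lambda_2^{\str}$ for all $j$. Hence $\Lambda_2$ and $\Lambda_2^{\str}$ agree in weights at least $4$. Theorem~\ref{thm:reduction} now proves the criterion for $g=2$, $n\geq2$.

\emph{Step 2: a test divisor.} From now on $g\geq3$. Let $\delta$ be the class of the boundary of $\oM_{g,0}$, and put
\[
E\coloneqq\frac14\int_{\oM_{g,0}}(3\kappa_1-\delta)\,\Omega_{g,0}.
\]
Then $\partial^nE$ is the pairing of $\Omega_{g,n}$ with a divisor class. It suffices to show that $\partial^nE$ is not a combination of the strata functions of the boundary divisors of $\oM_{g,n}$.

By~\eqref{eq:KMZ} we have $\int\kappa_1\Omega_{g,0}=\partial V_{g,0}/\partial s_1=-\partial_{Iq}F_g|_{x=0}$. The last expression in~\eqref{eq:Vir} equals $-\frac14\int\delta\,\Omega_{g,0}$. Adding the three equations~\eqref{eq:Vir} with the coefficients $1,2,1$, we obtain
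\[
E=\partial_{\xi[q]}F_g\big|_{x=0},\qquad \xi[q]\coloneqq(1+z)^2q'+(1+z)q-Iq.
\]

\emph{Step 3: the linearization of $E$.} At $J$ we have $\xi[q]=-1-2z$. For $\varphi$ as in~\eqref{eq:phi},
\[
\xi[\varphi]=\Big(a-\frac1a\Big)(1+z)^a+\frac1a+\log(1+z).
\]
By Lemma~\ref{lem:lin}, the last two summands annihilate $F_g$ at $J$, because $c_g(a)/(a-g)$ has a double zero at $a=1$. Put $u\coloneqq a-g+1$. The Leibniz rule gives the first of the following identities, and~\eqref{eq:Psi} gives the second:
\[
LE=\Big(a-\frac1a\Big)\frac{c_g(a+1)}u-c_g(a)-2L\Psi_g,\qquad
u\,L\Psi_g=-c_g(a)+\frac{u^3}{12}c_{g-1}(a).
\]
With $\Pi\coloneqq2^{-g}a\prod_{j=1}^{g-2}(a-j)^2$ we have
\[
c_g(a)=\Pi\,u^2G_g(u-1),\quad c_{g-1}(a)=2\Pi\,G_{g-1}(u),\quad c_g(a+1)=\Pi\,a(a+1)G_g(u).
\]
Therefore $LE=\Pi\,Q(u)$, where
\begin{align}\label{eq:Q}
Q(u)\coloneqq(u+g-2)(u+g)^2\,\frac{G_g(u)}u+u(2-u)G_g(u-1)-\frac{u^2}3G_{g-1}(u).
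\end{align}
The element $E$ has degree $3g-4$, so it involves only the $v_j$ with $j\leq3g-3$. Since $\Pi$ has degree $2g-3$ in $a$, the polynomial $Q$ has degree at most $g$.

\emph{Step 4: elimination of $n$.} By~\eqref{eq:Ld} we have $L(\partial^nE)=u^n\Pi\,Q(u)$. Lemma~\ref{lem:lin} gives the linearizations for the boundary divisors of $\oM_{g,n}$:
\begin{itemize}
\item $V_{g-1,n+2}$ gives $2u^{n+1}\Pi\,G_{g-1}(u)$;
\item $V_{1,1}V_{g-1,n+1}$ gives $\frac1{12}u^n\Pi\,G_{g-1}(u)$;
\item a product with a factor of genus $0$ gives a polynomial multiple of $\Pi\,G_g(u-1)$;
\item any other product gives $0$, since both of its factors vanish at $J$.
\end{itemize}
Suppose that $\partial^nE$ is a combination of these functions. Then there are constants $\alpha,\beta$ such that $G_g(u-1)$ divides $u^n\big(Q(u)-(\alpha+\beta u)G_{g-1}(u)\big)$. In terms of the Bernoulli numbers,
\begin{align}\label{eq:Bern}
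G_g(-1)=-\frac{(2g-1)B_{2g}}{(2g)!},\qquad G_g'(0)=\frac{B_{2g}}{g\,(2g)!}.
\end{align}
So $G_g(u-1)$ is prime to $u$. It has degree $g$, and hence for some constant $\gamma$
\begin{align}\label{eq:rel}
Q(u)=(\alpha+\beta u)G_{g-1}(u)+\gamma\,G_g(u-1).
\end{align}

\emph{Step 5: the contradiction.} We evaluate~\eqref{eq:rel} at four points. At $u=0$ we use~\eqref{eq:Bern}, and at $u=1$ we use $G_h(1)=2/(2h+2)!$. This gives
\[
\gamma=-\frac{g(g-2)}{2g-1},\qquad \alpha+\beta=\frac{g^2-1}{2(2g+1)}-\frac13.
\]
At $u=-g$, the recursion~\eqref{eq:rec} gives $G_g(-g-1)=-\frac{g}{2(2g+1)}G_{g-1}(-g)$. The number $G_{g-1}(-g)$ is nonzero, because the coefficient of $z^{2h}$ in $(z/2)/\sinh(z/2)$ has the sign $(-1)^h$. Dividing by it, we get
\[
\alpha-g\beta=\frac{g^3(g+1)}{4g^2-1}-\frac{g^2}3,\qquad\text{and so}\qquad
\beta=\frac{2g^3-2g^2-11g+5}{6(4g^2-1)}.
\]
At $u=2$ we eliminate $G_g(2)$ by means of~\eqref{eq:rec} and obtain
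\[
\Big(\frac{3g(g+2)}{2g+3}-\gamma\Big)G_g(1)=\Big(\alpha+2\beta+\frac43-\frac{g(g+2)}{2g+3}\Big)G_{g-1}(2).
\]
The left-hand side is positive, and so is $G_{g-1}(2)$. But the bracket on the right equals
\[
-\,\frac{g^2(8g^2-14g-29)+35g-6}{6(4g^2-1)(2g+3)},
\]
which is negative for all $g\geq3$. Thus~\eqref{eq:rel} is impossible, and the theorem is proved.
\end{proof}

\end{document}
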